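\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\operatorname{M}}
\newcommand{\CT}{\operatorname{CT}}

\title[Lozenge tilings of a hexagon with holes]{The factorization of lozenge tilings of a hexagon with holes: a refinement, an extension and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ciucu and Krattenthaler proved that the number of lozenge tilings of a hexagon with outward-pointing triangular holes on its horizontal axis is the product of the numbers of horizontally and of vertically symmetric tilings. We extend this to holes of both orientations and refine it by weights along both axes. We also prove two converses. For holes on the axis, the original product formula holds for infinitely many heights of the hexagon only if all holes point outward. For triangular holes in arbitrary position, in regions without forced or forbidden horizontal lozenges, it is stable under widening the hexagon and adding outward holes only for the regions of Ciucu and Krattenthaler. Finally, we give a version with holes of their Schur function identity.
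\end{abstract}

\maketitle

\section{Introduction}

Plane partitions in a box correspond to lozenge tilings of a hexagon, and the product formulas for their symmetry classes lead to identities that are easier to check than to explain. The subject of this paper is the identity
\begin{equation}\label{basic}
\M(H)=\M_-(H)\,\M_|(H).
\end{equation}
Here $H$ is a region on the triangular lattice, drawn with one family of lines vertical, $\M(H)$ is its number of lozenge tilings, and $\M_-(H)$ and $\M_|(H)$ count the tilings that are symmetric in its horizontal and its vertical axis, respectively.

The identity holds for the hexagon $H_{n,2m}$ with vertical sides $2m$ and remaining sides $n$. Ciucu and Krattenthaler \cite[Theorems 2.1 and 5.1]{CK} proved that it survives the symmetric removal of triangles of even side along the horizontal axis, provided that they all point away from the vertical axis. A central rhombus may be removed as well; the case of a unit rhombus and no other holes is due to Kasraoui and Krattenthaler \cite{KK}. It is remarked in \cite[Section 6]{CK} that small changes to the holes destroy \eqref{basic}, and the problem is posed there of extending the Schur function identity of \cite{CKchar} to hexagons with holes.

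Byun \cite{Byun} has since found a simpler proof of the factorization. Gilmore computed $\M_|$ for one pair of inward-pointing holes \cite{G1}. He also obtained determinants for $\M$ and $\M_-$ with collinear holes of both orientations \cite{G2}, where his results on $\M_|$ rest on \cite{CK} and concern outward holes only.

Our main result, Theorem~\ref{main}, is an identity for holes of both orientations, with independent weights along both axes. It contains both theorems of \cite{CK}. It is new even without holes, where it shows that the lozenges on the left half of the horizontal axis have the same joint distribution in a random tiling as in a random vertically symmetric one. We state it in Section~2 and prove it in Sections~3 and~4.

We then ask when \eqref{basic} itself holds. Theorem~\ref{growth} shows that with $r$ pairs of inward holes of side two the ratio of its two sides has order $m^{2r}$. Theorem~\ref{converse} is a converse for triangular holes of any size, orientation and position, and examples show that neither of its two hypotheses can be dropped. Theorem~\ref{schur} is the Schur function version.

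\section{The factorization theorem}

Number the vertical lattice lines of $H_{n,2m}$ by $0,1,\dots,2n$. We write $(\tau,j)$ for the unit segment on line $\tau$ whose midpoint is $j/2$ above the horizontal axis, and call $j$ its \emph{height}. Thus $j\equiv\tau+1\pmod 2$. A lozenge is \emph{horizontal} if its short diagonal is such a segment. The horizontal lozenge at $(2k-1,0)$ is the $k$-th \emph{cell}.

Two triangles of side two contain the $k$-th cell and are symmetric in the horizontal axis. One is $\triangleleft_k$, with vertical side on line $2k$, and the other is $\triangleright_k$, with vertical side on line $2k-2$. For disjoint sets $K,R\subseteq\{1,\dots,\lfloor n/2\rfloor\}$, let $H_{n,2m}(K,R)$ be the hexagon with the \emph{outward} holes $\triangleleft_k$, $k\in K$, the \emph{inward} holes $\triangleright_k$, $k\in R$, and their mirror images in the vertical axis removed. A chain of $p$ consecutive holes of one orientation forces the tiling of a triangle of side $2p$, so larger even holes are included. The regions of \cite[Theorem 2.1]{CK} are those with $R=\emptyset$.

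Let $a_1,a_2,\dots$ and $t_0,t_1,\dots$ be indeterminates. For a tiling $\mu$, let $a^\mu$ be the product of the $a_k$ over those $k\le n/2$, $k\notin K\cup R$, for which the $k$-th cell is not a tile of $\mu$. Let $S(\mu)$ be the set of heights on line $n$ at which $\mu$ has no horizontal lozenge, and let $r_1\le r_2\le\dots\le r_{2N}$ be the absolute values of its elements. Define
\begin{align*}
\M(H;a,t)&=\sum_{\mu}a^\mu\,t_{r_1}t_{r_2}\cdots t_{r_{2N}},\\
\M_|(H;a,t)&=\sum_{\mu\text{ vertically symmetric}}a^\mu\,t_{r_1}t_{r_3}\cdots t_{r_{2N-1}},\\
\M_-(H;t)&=\sum_{\mu\text{ horizontally symmetric}}t_{r_2}t_{r_4}\cdots t_{r_{2N}}.
\end{align*}

Suppose that no inward hole shares its vertical side with another hole or with the boundary, that is,
\begin{equation}\label{sep}
k-1\notin K\cup\{0\}\qquad\text{for all }k\in R.
\end{equation}
Call $J\subseteq R$ \emph{movable} if $k\in J$ and $k-1\in R$ imply $k-1\in J$. For such $J$, let $H_J$ be obtained from $H=H_{n,2m}(K,R)$ by moving the mirror images of the holes $\triangleright_k$, $k\in J$, one cell to the right. The left half is not changed, and $H_\emptyset=H$.

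\begin{theorem}\label{main}
Let $H=H_{n,2m}(K,R)$ satisfy \eqref{sep} and have a horizontally symmetric tiling. Then so does every $H_J$, and
\begin{equation}\label{maineq}
\M_|(H;a,t)=\sum_{J\subseteq R\text{ movable}}(-1)^{|R|-|J|}\,4^{|J|}\,\frac{\M(H_J;a,t)}{\M_-(H_J;t)}.
\end{equation}
\end{theorem}

When $R=\emptyset$ the hypotheses always hold, and the sum has one term.

\begin{corollary}\label{refined}
For $H=H_{n,2m}(K,\emptyset)$ we have
\[
\M(H;a,t)=\M_-(H;t)\,\M_|(H;a,t).
\]
\end{corollary}

Setting all variables equal to $1$ gives \cite[Theorem 2.1]{CK}. Setting instead $t_j=0$ for $j<x$, where $x\equiv n\pmod2$, removes the central rhombus of side $x$ and gives \cite[Theorem 5.1]{CK}.

Keeping $t_0$ and the $a_k$ shows that the set of $k\le\lceil n/2\rceil$ for which the $k$-th cell is a tile has the same law for a uniform tiling of $H$ as for a uniform vertically symmetric one. For the central cell alone and $K=\emptyset$, this was found in \cite{KK}.

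\section{Non-intersecting paths and exterior powers}

In this section $L$ is the left half of $H_{n,2m}$, with any horizontally symmetric family of triangular holes that have disjoint interiors and no segment of height $0$ on their vertical sides.

The non-horizontal lozenges of a tiling form non-intersecting paths with steps $(\tau,j)\to(\tau+1,j\pm1)$, and these paths determine the tiling. In $L$, a path starts at every segment of the left side and of the vertical sides of left-pointing holes; these segments are the \emph{sources}. A path ends at every segment of the vertical sides of right-pointing holes; these are the \emph{sinks}. The other paths end on line $n$. A segment that is both a source and a sink carries a path of length zero.

Such paths avoid the holes automatically. A path inside a left-pointing hole would run into a source, and a path inside a right-pointing hole would have come from a sink. Note also that $S(\mu)$ is the set of heights of the paths on line $n$. A visit to $(2k-1,0)$, $k\le n/2$, receives the weight $a_k$.

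We build the paths from left to right, treating on each line first the sources and then the sinks. Let $w_\tau(S)$ be the weighted number of families built up to line $\tau$ whose unfinished paths have the set of heights $S$. Define $w^-_\tau$ and $w^+_\tau$ in the same way, using only the sources and sinks above the axis. For $w^-_\tau$ the paths must have positive heights. For $w^+_\tau$ they must have non-negative heights, and each step from height $1$ to height $0$ has an extra weight $2$.

Put $e_j=z^j$, $e_j^\pm=z^j\pm z^{-j}$ for $j>0$, and $e_0^+=1$. Let $V^\pm$ be the span of the $e_j^\pm$, and write
\[
y=z+z^{-1},\qquad \delta=z-z^{-1},\qquad s=y^2.
\]
For a set $S$ of heights, $e_S$ and $e_S^\pm$ denote exterior products taken in increasing order. Linear maps act on exterior products factor by factor. Set
\[
\Psi_\tau=\sum_S w_\tau(S)\,e_S,\qquad \Psi^\pm_\tau=\sum_A w^\pm_\tau(A)\,e^\pm_A.
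\]
We omit the index when $\tau=n$. Let $e_j^*$ be the dual basis, and put $p_j=e_j^*+e_{-j}^*$ and $q_j=e_j^*-e_{-j}^*$ for $j>0$, and $p_0=e_0^*$. Then
\begin{equation}\label{half}
e_{-j}\wedge e_j=\tfrac12\,e_j^+\wedge e_j^-,\qquad e^*_{-j}\wedge e^*_j=\tfrac12\,p_j\wedge q_j .
\end{equation}

\begin{lemma}\label{split}
If there are $2N$ unfinished paths on line $\tau$, then $\Psi_\tau^\pm$ is a scalar multiple of a product of $N$ vectors of $V^\pm$, and
\[
\Psi_\tau=\pm2^{-N}\,\Psi^+_\tau\wedge\Psi^-_\tau .
\]
\end{lemma}

\begin{proof}
All three vectors are built from $1$ by the following operations, each of which preserves the assertion.

A step acts on $\Psi$ by the map $T$ of multiplication by $y$. No signs occur, because paths cannot change their order without meeting. We have $Te_1^-=e_2^-$, $Te_0^+=e_1^+$, $Te_1^+=2e_0^++e_2^+$, and $Te_j^\pm=e^\pm_{j-1}+e^\pm_{j+1}$ for $j\ge2$. So the step also acts by $T$ on $\Psi^\pm$. The weight $a_k$ acts by the linear map that multiplies $e_0$ by $a_k$ and fixes the other $e_j$.

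Let $\sigma_j$ be the linear map that changes the sign of $e_i$ for $|i|<j$ and fixes the other $e_i$. It preserves $V^\pm$. Sources at heights $\pm j$ send $\Psi$ to $e_{-j}\wedge e_j\wedge\sigma_j\Psi$, and $\Psi^\pm$ to $e_j^\pm\wedge\sigma_j\Psi^\pm$. Now use \eqref{half}.

Sinks at heights $\pm j$ act on $\Psi$, up to a global sign, by contraction with $e^*_{-j}\wedge e_j^*$ followed by $\sigma_j$. They act on $\Psi^\pm$ by contraction with the coefficient of $e_j^\pm$, followed by $\sigma_j$. The form $p_j$ vanishes on $V^-$ and is twice the coefficient of $e_j^+$ on $V^+$, and symmetrically for $q_j$. By \eqref{half}, the factor $2^{-N}$ becomes $2^{-N}\cdot\frac12\cdot4=2^{-(N-1)}$.
\end{proof}

Write $t^A=\prod_{j\in A}t_j$, and let $\chi(A)$ be $1$ if $0\in A$ and $0$ otherwise. Define a bilinear form by
\[
\Big[\sum_A f(A)e_A^+,\ \sum_A g(A)e_A^+\Big]=\sum_A2^{-\chi(A)}f(A)g(A)\,t^A .
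\]
The next proposition is a weighted instance of Ciucu's factorization theorem \cite{Ciucu}.

\begin{proposition}\label{glue}
Let $\tilde L$ be a second such half, with all $a_k=1$ and with as many paths on line $n$ as $L$. Let $H'$ be the union of $L$ and the mirror image of $\tilde L$. Then
\[
\M_-(H';t)=\sum_Bw^-(B)\tilde w^-(B)\,t^B,\qquad
\M(H';a,t)=\M_-(H';t)\,[\Psi^+,\tilde\Psi^+].
\]
\end{proposition}

\begin{proof}
The paths of a horizontally symmetric tiling never visit height $0$, and those above the axis determine the rest. This gives the first formula.

Consider the form for which the $e_j$ are orthogonal and $\langle e_j,e_j\rangle=t_{|j|}$, extended to exterior powers. Then $\M(H';a,t)=\langle\Psi,\tilde\Psi\rangle$. The vectors $e_j^\pm$ are orthogonal to one another, with $\langle e_j^\pm,e_j^\pm\rangle=2t_j$ for $j>0$ and $\langle e_0^+,e_0^+\rangle=t_0$. Lemma~\ref{split} now gives the second formula up to sign, and both sides have non-negative coefficients.
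\end{proof}

Let $\Theta\colon V^-\to V^+$ be multiplication by $y/\delta$. Explicitly,
\begin{equation}\label{theta}
\Theta e_j^-=e_j^++2\sum_{0\le i<j,\ i\equiv j\ (2)}e_i^+ .
\end{equation}
For $A=\{\alpha_1<\dots<\alpha_N\}$ and $B=\{\beta_1<\dots<\beta_N\}$ with $\alpha_1\ge0$ and $\beta_1>0$, write $A\preceq B$ if
$\alpha_1\le\beta_1\le\alpha_2\le\dots\le\alpha_N\le\beta_N$.

\begin{proposition}\label{free}
We have $\Theta e_B^-=\sum_{A\preceq B}2^{|B\setminus A|}e_A^+$, where $A$ consists of heights of the same parity as those of $B$. If $H$ is the union of $L$ and its mirror image, then
\[
\M_|(H;a,t)=[\Psi^+,\Theta\Psi^-].
\]
\end{proposition}

\begin{proof}
By \eqref{theta}, the coefficient of $e_A^+$ in $\Theta e_B^-$ is $\det(1+\operatorname{sgn}(\beta_k-\alpha_i))_{i,k}$. Subtract from each row the next one, and put $\alpha_{N+1}=\infty$. The $(i,k)$-entry becomes $2$ if $\alpha_i<\beta_k<\alpha_{i+1}$, $1$ if $\beta_k\in\{\alpha_i,\alpha_{i+1}\}$, and $0$ otherwise. Only the identity permutation can contribute, and the first formula follows.

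Next fix $A\preceq B$, and sum over the sets $S$ whose absolute values, in increasing order, are $\alpha_1,\beta_1,\dots,\alpha_N,\beta_N$. Every $S$ arises from exactly one such pair. We claim that
\begin{equation}\label{fold}
\sum_S e_S^*=2^{-|A\cap B|}\,p_{\alpha_1}\wedge q_{\beta_1}\wedge\dots\wedge p_{\alpha_N}\wedge q_{\beta_N}.
\end{equation}
Indeed, if $S'$ has $k$ elements, all of absolute value less than $j$, where $j>0$, then
\begin{align*}
e^*_{S'\cup\{j\}}+e^*_{S'\cup\{-j\}}&=e^*_{S'}\wedge\big(e_j^*+(-1)^ke^*_{-j}\big),\\
e^*_{S'\cup\{-j,j\}}&=\tfrac12(-1)^k\,e^*_{S'}\wedge p_j\wedge q_j .
\end{align*}
So \eqref{fold} follows by adding the absolute values in increasing order.

Evaluate \eqref{fold} at $\Psi$. Lemma~\ref{split}, with the sign fixed by positivity, gives
\[
\sum_Sw(S)=2^{|B\setminus A|-\chi(A)}\,w^+(A)\,w^-(B).
\]
Vertically symmetric tilings of $H$ correspond to path families in $L$. Multiplying by $t^A$ and summing over $A\preceq B$ therefore yields the second formula.
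\end{proof}

\begin{remark}
Selecting every second absolute value is a lattice analogue of the decimation of singular values of orthogonal ensembles, due to Bornemann and La Croix \cite{BL} and Bornemann and Forrester \cite{BF}. The triangular matrix of ones and twos in \eqref{theta} is also the basis of Byun's reflection principle \cite{Byun}.
\end{remark}

\section{Moving the holes}

By Propositions~\ref{glue} and~\ref{free}, we have to compare $\Theta\Psi^-$ with $\Psi^+$. We do so by moving $\Theta$ past the operations that build $\Psi^-$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $L$ be the left half of $H$, and let $L_J$ be obtained from $L$ by replacing $\triangleright_k$ with $\triangleright_{k-1}$ for all $k\in J$. The vector $\Psi^-$ does not involve the $a_k$. We claim that
\begin{equation}\label{inter}
\Theta\Psi^-(L)=\sum_{J\text{ movable}}(-1)^{|R|-|J|}4^{|J|}\,\Psi^+(L_J),
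\end{equation}
where all $a_k$ equal $1$ on the right.

Let $\varepsilon$ denote the coefficient of $e_1^\pm$. An outward hole acts on $\Psi^\pm$ by left exterior multiplication $I$ with $e_1^\pm$, and an inward hole acts by contraction $D$ with $\varepsilon$. By \eqref{theta}, $\Theta$ sends $\Psi_0^-=e_1^-\wedge\dots\wedge e_{2m-1}^-$ to $\Psi_0^+$, and it commutes with $I$. It also commutes with $T$, both being multiplication operators.

For $g=\sum_{j\text{ odd}} g_je_j^-$ and $f=\Theta g=\sum f_je_j^+$ we have
\[
\varepsilon(T^2g)=g_1+g_3=f_1-f_3=4f_1-(3f_1+f_3)=4\varepsilon(f)-\varepsilon(T^2f).
\]
Since $DT^2$ is contraction with $\varepsilon\circ T^2$ followed by $T^2$, it follows that
\begin{equation}\label{comm}
\Theta\,DT^2=(4T^2D-DT^2)\,\Theta .
\end{equation}

Let $k\in R$. By \eqref{sep}, the passage from line $2k-4$ to line $2k-2$ acts as $DT^2$. In \eqref{comm}, the term $DT^2$ leaves the sink on line $2k-2$, and the term $T^2D$ places it on line $2k-4$, as for the hole $\triangleright_{k-1}$. Applying \eqref{comm} for all $k\in R$ gives a sum over all $J\subseteq R$. If $J$ is not movable, its term contains $D^2=0$. This proves \eqref{inter}.

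Now apply $[\Psi^+(L),\,\cdot\,]$ to \eqref{inter}. Propositions~\ref{glue} and~\ref{free} give \eqref{maineq}, once we know that $\M_-(H_J)\ne0$.

Above the axis, the left side of the hexagon acts like $m$ sources at $(0,1),(-2,1),\dots,(2-2m,1)$, and the right side acts like their mirror images as sinks. Read all sources and sinks of height $1$ from left to right as opening and closing brackets, taking a source first if it coincides with a sink. The word for $H_J$ is the same as the word for $H$. It is well formed, because $H$ has a horizontally symmetric tiling. Join each matching pair of brackets by the path that first only rises and then only falls. These paths are disjoint and have positive heights, so they define a horizontally symmetric tiling of $H_J$.
\end{proof}

\section{Inward holes}

The extra terms in \eqref{maineq} do not cancel in general. The following theorem does not require \eqref{sep}.

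\begin{theorem}\label{growth}
Fix $n$, $K$ and $R$, and let $H=H_{n,2m}(K,R)$. There are constants $c,C>0$ such that, for all large $m$,
\[
c\,m^{2|R|}\le\frac{\M_-(H)\,\M_|(H)}{\M(H)}\le C\,m^{2|R|}.
\]
In particular, \eqref{basic} holds for infinitely many $m$ if and only if $R=\emptyset$.
\end{theorem}

\begin{proof}
The number of horizontal lozenges on a given line depends neither on the tiling nor on $m$. Let $h$ be their total number. Of these, $h_0=n-2|K|+2|R|$ lie on line $n$. The number of cells not in holes is $e=n-2|K|-2|R|$, and a horizontally symmetric tiling contains all these cells. We show that
\begin{equation}\label{orders}
\M(H)\asymp m^h,\qquad \M_|(H)\asymp m^{(h+h_0)/2},\qquad \M_-(H)\asymp m^{(h-e)/2}.
\end{equation}
This suffices, since $(h_0-e)/2=2|R|$. The upper bounds hold because a tiling is determined by its horizontal lozenges, each of which has $O(m)$ possible positions.

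For the lower bounds, consider a line $\tau\le n$. Let $Y_\tau$ be the set of heights in the hexagon at which no path arrives, and $Y'_\tau$ the set of those from which no path leaves. Both contain the heights of the horizontal lozenges, and both contain $0$ if $(\tau,0)$ lies in a hole. In addition, $Y_\tau$ contains $\pm1$ at the vertical side of an outward hole, and $Y'_\tau$ contains $\pm1$ at that of an inward hole. A choice of positions defines a tiling exactly when, for each $\tau$, the $i$-th highest element of $Y'_\tau$ lies between the $i$-th and $(i+1)$-st highest elements of $Y_{\tau+1}$, and likewise in the right half.

Call an element \emph{central} if it is one of the elements $\pm1$ just mentioned, or the middle element on an odd line. Let $I_\rho$ be the open interval with centre $\rho m/(3n)$ and length $m/(3n)$. Choose each middle element that is not in a hole anywhere in $I_0$. Choose the $i$-th highest non-central element of the upper half of the list on line $\tau$ anywhere in $I_{\tau-2i+2n+1}$, and the $i$-th lowest anywhere in $-I_{\tau-2i+2n+1}$. Since $1\le i\le n$, these indices lie between $1$ and $3n-1$, so the intervals lie in the hexagon. In the right half, use $2n-\tau$ in place of $\tau$.

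For large $m$, every such choice interlaces. Between non-central elements this follows from the order of the intervals. All central elements lie in $I_0$, and the only conditions between two of them are $1>0>-1$ inside a hole. Thus each horizontal lozenge can be placed independently in a number of ways of order $m$. Making all choices, or only the symmetric ones, gives the lower bounds in \eqref{orders}.
\end{proof}

\begin{remark}
Isolated coincidences do occur. For $H=H_{6,4}(\emptyset,\{2\})$ we have $\Psi_2^+=5e_3^++3e_5^+$ and $\Psi_2^-=e_3^-+e_5^-$. On line $6$, the coefficients of $\Psi^+$, $\Psi^-$ and $\Theta\Psi^-$ at heights $1,3,\dots,9$ are
\[
(28,42,38,17,3),\qquad(4,10,10,5,1),\qquad(56,42,22,7,1).
\]
Hence $\M_-(H)=242$, $\M_|(H)=4290$ and $\M(H)=242\cdot4290$.
\end{remark}

\section{Holes in arbitrary position}

Now let $H$ be obtained from $H_{n,2m}$ by removing any family of lattice triangles that is symmetric in both axes. We assume that the closed triangles are disjoint from one another, from the boundary and from the vertical axis. Call $H$ \emph{nondegenerate} if each horizontal lozenge contained in it belongs to some, but not all, of its tilings.

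An \emph{extension} of $H$ is obtained from a hexagon $H_{n',2m}$, $n'\ge n$, as follows. Remove the holes of the left half of $H$, at the same coordinates, and at most two holes $\triangleleft_k$ with $n+2<2k\le n'$. Then remove the mirror images of all these holes.

\begin{theorem}\label{converse}
Let $H$ be nondegenerate. Then \eqref{basic} holds for all extensions of $H$ if and only if every hole has even side, is symmetric in the horizontal axis, and points away from the vertical axis.
\end{theorem}

Sufficiency follows from Corollary~\ref{refined}. For necessity, assume that \eqref{basic} holds for all extensions. Since $H$ is one of them and has a tiling, $\M_-(H)>0$. A hole that meets the horizontal axis equals its mirror image. Its side is even, for otherwise it would leave half a cell, which cannot be covered symmetrically. So Section~3 applies, and we set all $a_k$ and $t_j$ equal to $1$. Letting all paths rise after line $n$ shows that $\M_->0$ for every extension.

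Fix an even $\tau_0>n$, and continue the paths to line $\tau_0$ without further holes.

\begin{lemma}\label{rigid}
Under these assumptions, $\Psi^+_{\tau_0}=\Theta\Psi^-_{\tau_0}$.
\end{lemma}

\begin{proof}
Nondegeneracy implies that some paths reach line $n$. By Lemma~\ref{split} we can write
\[
\Psi^+_{\tau_0}=yu_1\wedge\dots\wedge yu_N,\qquad \Theta\Psi^-_{\tau_0}=yv_1\wedge\dots\wedge yv_N,
\]
with polynomials $u_i,v_i$ in $s$, all of degree at most $d$, say. Fix $\nu>4d+1$ and take $n'=\tau_0+2\nu$. Put $(u,v)=\frac12\CT(s^{2\nu+1}uv)$, where $\CT$ is the constant term in $z$. This form is positive definite on the span of the $s^i$, $i\ge-\nu$, and
\[
(s^i,s^j)=c_{2\nu+1+i+j},\qquad c_k=\tfrac12\tbinom{2k}{k}.
\]

A new hole with vertical side on line $\tau_0+2\kappa$, $1\le\kappa\le\nu$, adjoins $s^{-\kappa}$ to both lists $(u_i)$ and $(v_i)$. Let $G_{ij}=(u_i,u_j)$ and $G'_{ij}=(u_i,v_j)$. By Propositions~\ref{glue} and~\ref{free}, our assumption says that $\det G=\det G'>0$, and that the determinants remain equal when one or two of the $s^{-\kappa}$ are adjoined. Hence the two Schur complements have the same principal minors of orders one and two. These complements are $P$ and $P+X$, where
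\begin{align*}
P(\kappa,\lambda)&=(s^{-\kappa},s^{-\lambda})-\sum_{i,j}(s^{-\kappa},u_i)(G^{-1})_{ij}(u_j,s^{-\lambda}),\\
X(\kappa,\lambda)&=\sum_j(s^{-\kappa},\rho_j)(u_j,s^{-\lambda}),\qquad
\rho_j=\sum_i\big(u_i(G^{-1})_{ij}-v_i(G'^{-1})_{ij}\big).
\end{align*}
Note that $P$ is symmetric and that $(u_i,\rho_j)=0$ for all $i,j$. Put $Y(\kappa,\lambda)=X(\kappa,\lambda)+X(\lambda,\kappa)$. The equality of minors gives $X(\kappa,\kappa)=0$ and
\begin{equation}\label{minors}
P(\kappa,\lambda)\,Y(\kappa,\lambda)+X(\kappa,\lambda)X(\lambda,\kappa)=0\qquad(1\le\kappa,\lambda\le\nu).
\end{equation}

Fix $\lambda\in[d+1,2d+1]$, and regard $k=2\nu+1-\kappa$ as the variable. Each of $X(\kappa,\lambda)$, $X(\lambda,\kappa)$ and $P(\kappa,\lambda)-c_{k-\lambda}$ is a linear combination of $c_k,\dots,c_{k+d}$. So each equals $c_k/\pi(k)$ times a polynomial in $k$ of degree at most $d$, where $\pi(k)=(k+1)\cdots(k+d)$. Write $Y(\kappa,\lambda)=c_k\eta(k)/\pi(k)$. Since $c_{k-1}/c_k=k/(4(k-\frac12))$, equation \eqref{minors} becomes
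\[
k(k-1)\cdots(k-\lambda+1)\,\pi(k)\,\eta(k)=(k-\tfrac12)(k-\tfrac32)\cdots(k-\lambda+\tfrac12)\,\zeta(k)
\]
for a polynomial $\zeta$ of degree at most $2d$. Both sides have degree at most $4d+1$ and agree at $\nu$ points, so they are identical. Thus $\eta$ has $\lambda>d$ zeros, and $\eta=0$.

In particular, $Y(\kappa,\lambda)=0$ for $\kappa,\lambda\in[d+1,2d+1]$. The corresponding functionals $(\,\cdot\,,s^{-\lambda})$ separate polynomials of degree at most $d$, because $(u,s^{-2d-1}u)>0$ for $u\ne0$. Therefore
\[
\sum_j(\rho_j\otimes u_j+u_j\otimes\rho_j)=0.
\]
Pairing the second factor with $u_i$ gives $\sum_j\rho_jG_{ji}=0$ for all $i$, so all $\rho_j$ vanish. Hence $(v_1,\dots,v_N)=(u_1,\dots,u_N)G^{-1}G'$, and $\det(G^{-1}G')=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{converse}]
Call a hole in the left half \emph{good} if it points left and is symmetric in the horizontal axis, and \emph{bad} otherwise. Suppose that there is a bad hole, and let $\tau$ be the last line that contains the vertical side of one. Let $h$ be the largest height of a segment of line $\tau$ contained in a good hole, with $h=-1$ if there is none. Let $\Phi$ and $\Phi^\pm$ be the vectors $\Psi_\tau$ and $\Psi^\pm_\tau$, except that sources of a good hole on line $\tau$ are not yet inserted. Let $\Pi_g$ be the projection that kills the $e_j$ with $|j|\le g$. We claim that
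\begin{equation}\label{agree}
\Pi_h\Phi^+=\Pi_h\Theta\Phi^-.
\end{equation}

From line $\tau$ on, the difference $\Xi=\Phi^+-\Theta\Phi^-$ evolves by the map $T$ and, at each good hole, by exterior multiplication with a product $e_1^+\wedge e_3^+\wedge\dots\wedge e_g^+$. By Lemma~\ref{rigid} the final result is $0$. If such a product annihilates $T^i\Xi'$, then $\Pi_gT^i\Xi'=0$. The maps $\Pi_gT^i$ and $\Pi_{g-i}$ have the same kernel on $V^+$, hence also on its exterior powers, so $\Pi_{g-i}\Xi'=0$. When we go back from one good hole to the preceding one, disjointness gives $g-i<0$, so $\Xi'=0$. Going back from the first of these holes to line $\tau$ gives \eqref{agree}.

Let $\mathcal A$ and $\mathcal B$ be the families of sets that occur with nonzero coefficient in $\Pi_h\Phi^+$ and $\Pi_h\Phi^-$. By \eqref{agree} and Proposition~\ref{free}, a set $A$ of heights greater than $h$ satisfies
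\begin{equation}\label{support}
A\in\mathcal A\iff A\preceq B\text{ for some }B\in\mathcal B .
\end{equation}
The paths of a tiling avoid the good holes, so they contribute to $\Pi_h\Phi=\pm2^{-N}\Pi_h\Phi^+\wedge\Pi_h\Phi^-$. Hence, if a height $j>0$ belongs to all members of $\mathcal A\cup\mathcal B$, every tiling has a path leaving $(\tau,j)$. If $j>\max(h,0)$ belongs to none of them, no tiling has such a path.

Take a bad hole with vertical side on line $\tau$ that does not lie entirely below the axis.

Suppose that it points left. Then it misses the axis, so its lowest source has height $j\ge2$. The horizontal lozenge at $(\tau,j-2)$ touches this hole. It therefore lies in $H$, and $j-2>h$. Every member of $\mathcal A\cup\mathcal B$ contains $j$. If some $B\in\mathcal B$ missed a non-negative height $i$ of line $\tau$ with $h<i<j$, we could take the largest such $i$. Then $A=(B\setminus\{j\})\cup\{i\}$ would satisfy $A\preceq B$ and $j\notin A$, contrary to \eqref{support}. So every $B\in\mathcal B$ contains all non-negative heights in $(h,j]$, which are therefore positive. By \eqref{support}, every $A\in\mathcal A$ contains them too. Thus the lozenge at $(\tau,j-2)$ belongs to no tiling, a contradiction.

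Suppose that the hole points right, and let $j>\max(h,0)$ be the height of its highest sink. No member of $\mathcal A\cup\mathcal B$ contains $j$. If some $B\in\mathcal B$ had elements above $j$, replacing the smallest of them by $j$ would give a set $A\preceq B$, contrary to \eqref{support}. So no member of $\mathcal B$, and hence none of $\mathcal A$, has an element above $j$. The horizontal lozenge at $(\tau,j+2)$ touches the hole, so it lies in $H$, and it belongs to every tiling. This is again a contradiction.
\end{proof}

\begin{remark}
The region $H_{6,4}(\emptyset,\{2\})$ of Section~5 is nondegenerate, so it is not enough to assume \eqref{basic} for $H$ alone.

Nondegeneracy is also needed. For $n\ge13$, take in the left half the left-pointing unit holes with vertical sides
\[
(8,\pm5),\quad(10,\pm3),\quad(10,\pm7),\quad(12,\pm5),\quad(12,\pm9).
\]
The five paths that start at the upper holes must fill the heights $1,3,\dots,9$ on line $12$. They can do so in four ways, and they stay above the axis. So $\M$, $\M_-$ and $\M_|$ are $4^4$, $4^2$ and $4^2$ times their values for an outward hole of side $10$, and \eqref{basic} holds for all extensions.
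\end{remark}

\section{A Schur function version}

Let $H=H_{n,2m}(K,\emptyset)$, and put $k^*=\max(K\cup\{0\})$. Give each upward step from line $i-1$ to line $i$ the weight $x_i$. Let $F_S(x)$ be the generating function of the path families in the left half that end at $S$.

For $K=\emptyset$, the $F_S$ are the Schur polynomials $s_\lambda(x_1,\dots,x_n)$ with $\lambda\subseteq((2m)^n)$. In that case the following theorem is an equivalent form of the factorization of $s_{((2m)^n)}(x_1,x_1^{-1},\dots,x_n,x_n^{-1})$ into two odd orthogonal characters, proved in \cite{CKchar}.

\begin{theorem}\label{schur}
If $x_{2i-1}x_{2i}=1$ for $1\le i\le k^*$, then
\begin{equation}\label{schureq}
\sum_SF_S(x)^2=\Big(\sum_SF_S(x)\Big)\Big(\sum_SF_S(-x)\Big).
\end{equation}
\end{theorem}

\begin{proof}
The $i$-th step now acts by multiplication with $x_iz+z^{-1}$. For $i\le k^*$, steps $2i-1$ and $2i$ together multiply by $s-2+x_{2i-1}+x_{2i}$. Put
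\[
\varphi=\prod_{2k^*<i\le n}(x_iz+z^{-1}),\qquad \psi_k=\prod_{k<i\le k^*}(s-2+x_{2i-1}+x_{2i}),
\]
and let $u_1,\dots,u_N$ be the polynomials $s^i\psi_0$, $0\le i<m$, and $\psi_k$, $k\in K$. By triangularity, the left side of the hexagon contributes $\bigwedge_{i<m}(s^iz^{-1}\wedge s^iz)$. Hence \eqref{half} gives
\[
\sum_SF_S(x)\,e_S=2^{-N}\bigwedge_{i=1}^N(\varphi u_iy\wedge\varphi u_i\delta).
\]
Let $W=\varphi(z)\varphi(z^{-1})=\prod_{i>2k^*}(1+x_i^2+x_i(s-2))$, and set
\[
\Delta_+(x)=\det\big(\tfrac12\CT(Wu_iu_js)\big),\qquad
\Delta_-(x)=\det\big(\tfrac12\CT(Wu_iu_j(4-s))\big).
\]
For the form $\langle f,g\rangle=\CT f(z)g(z^{-1})$ we have $\langle\varphi u_iy,\varphi u_j\delta\rangle=0$, because $Wu_iu_jy\delta$ changes sign under $z\mapsto z^{-1}$. The Cauchy--Binet formula therefore gives $\sum_SF_S(x)^2=\Delta_+(x)\Delta_-(x)$.

By Okada's theorem \cite[Theorem 3]{Okada}, the sum of the maximal minors of a matrix with rows $f^{(1)},\dots,f^{(2N)}$ is the Pfaffian of $(\Omega(f^{(i)},f^{(j)}))$, where $\Omega(f,g)=\sum_{i<j}(f_ig_j-f_jg_i)$. Telescoping shows that $\Omega(f,\delta g)=\langle f,yg\rangle$. Hence
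\[
\Omega(\varphi u_i\delta,\varphi u_j\delta)=0,\qquad \Omega(\varphi u_iy,\varphi u_j\delta)=\CT(Wu_iu_js).
\]
The Pfaffian thus reduces to a determinant, and $\sum_SF_S(x)=\pm\Delta_+(x)$ with a sign independent of $x$. At $x=(1,\dots,1)$, $\Delta_+$ is a Gram determinant and the sum is positive, so the sign is $+$.

Finally, substitute $x\mapsto-x$ and $z^2\mapsto-z^2$ together. This preserves constant terms, sends $s$ to $4-s$, fixes $W$, and changes the list $(u_i)$ by a triangular matrix with diagonal entries $\pm1$. Therefore $\Delta_+(-x)=\Delta_-(x)$.
\end{proof}

\begin{remark}
The reduction of the Pfaffian is in the spirit of Gordon \cite{Gordon} and Stembridge \cite{Stem}, whose method is also used in \cite{CK}.

At $x=(1,\dots,1)$, comparison with Corollary~\ref{refined} shows that the last factor of \eqref{schureq} is $\M_-(H)$. So $\M_-(H)$ is a signed count of the vertically symmetric tilings.

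The condition on $x$ cannot be omitted. For $n=4$, $m=1$ and $K=\{2\}$, the nonzero $F_S$ are $1$, $E_3$, $E_4$, $E_1E_3-E_4$, $E_1E_4$ and $E_4^2$, where the $E_i$ are the elementary symmetric polynomials in $x_1,\dots,x_4$. The two sides of \eqref{schureq} then differ by $2(E_1-E_3)(E_3-E_1E_4^2)$.
\end{remark}

\section{Concluding remarks}

The results above trace \eqref{basic} to a single mechanism. A free boundary acts through the operator $\Theta$. This operator commutes with the steps and with outward holes on the axis, while an inward hole produces the two terms of \eqref{comm}.

Our converses concern families of regions. We have not determined all individual regions that satisfy \eqref{basic}, and the example $H_{6,4}(\emptyset,\{2\})$ suggests that this is a Diophantine question. Nor have we classified the degenerate regions. It would also be of interest to have a bijective proof of Corollary~\ref{refined}; the weights $a_k$ and $t_j$ indicate which statistics such a bijection could preserve.

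\end{document}
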